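\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\kk}{\Bbbk}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\trop}{\mathrm{trop}}
\newcommand{\toric}{\mathrm{toric}}
\newcommand{\out}{\mathrm{out}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ev}{ev}
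\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{Flow Trees, Log Curves, and Points on a Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arg\"uz and Bousseau showed that the contribution of an attractor flow tree to a quiver Donaldson--Thomas invariant is a genus $0$ log Gromov--Witten invariant of a toric variety. We give a short proof of this theorem and of their log-tropical correspondence. Both sides equal a product, over the vertices of the tree, of degrees of explicit maps on configuration spaces of the affine line. The main tool is Hensel's lemma. The proof uses no degeneration of the target and no gluing of log maps, and the numerical flow tree formula comes out as a consequence.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

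\section{Introduction}

In \cite{AB}, Arg\"uz and Bousseau identify the wall-crossing coefficients of quiver Donaldson--Thomas (DT) invariants with counts of rational log curves in toric varieties. In dimension at least three these curves lie in the toric boundary, and \cite{AB} counts them by degeneration and gluing. We count their smoothings instead. A smoothing is a rational map from $\PP^1$ to a torus, so it is given by a formula, and the count becomes a count of solutions of explicit equations.

We introduce the two kinds of invariants in \S\ref{s:dt} and \S\ref{s:gw}, state the two theorems of \cite{AB} in \S\ref{s:A} and \S\ref{s:B}, and compare proofs in \S\ref{s:related}.

\subsection{DT invariants of quivers}\label{s:dt}
Consider a quiver with potential with $d$ vertices. Let $N=\Z^d$ and $M=\Hom(N,\Z)$, and let $\omega$ be the skew-symmetric form on $N$ whose $(i,j)$ entry is the number of arrows $i\to j$ minus the number of arrows $j\to i$. A stability parameter $\theta\in\gamma^\perp_\R\subset M_\R$ is \emph{generic} if the only elements of $N$ on which it vanishes are those collinear with $\gamma$. Repeated wall-crossing \cite{JS,KS1} writes the rational DT invariant $\overline\Omega^{+,\theta}_\gamma$, normalized as in \cite[\S0.1]{AB}, as a polynomial in the attractor invariants \cite{KS2,AP}:
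\[
\overline\Omega^{+,\theta}_\gamma=\sum_{r\ge1}\frac1{r!}\sum_{\gamma_1+\dots+\gamma_r=\gamma}\ \sum_h F^\theta_{r,h}(\gamma_1,\dots,\gamma_r)\prod_{i=1}^r\overline\Omega^{+,*}_{\gamma_i}.
\]
Here $h$ runs over the attractor flow trees with root $\theta$ and leaves $\gamma_1,\dots,\gamma_r$. The coefficient $F^\theta_{r,h}$ has one wall-crossing factor for each vertex of $h$. Section~\ref{s:four} gives the precise definitions.

\subsection{Log Gromov--Witten invariants}\label{s:gw}
We work over an algebraically closed field $\kk$ of characteristic $0$. Fix any integral skew-symmetric form $\omega$ on $N$ and any $\gamma_1,\dots,\gamma_r\in N$ with sum $\gamma$, such that the vectors
\[
u_i=\omega(\gamma_i,-)\in M,\qquad u=\omega(\gamma,-)\in M
\]
are nonzero. We write $|n|$ for the divisibility of $n\in N$. A \emph{$\boldsymbol\gamma$-fan} is a projective fan $\Sigma$ in $M_\R$ in which each $\R_{\ge0}u_i$ is a ray and each $(\gamma_i^\perp)_\R$ is a union of cones.

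Let $\cM$ be the stack of genus $0$ basic stable log maps to $X_\Sigma$ with marked points $x_1,\dots,x_r,x_\out$ of contact orders $u_1,\dots,u_r,-u$. The character $\gamma_i/|\gamma_i|$ defines a morphism from the toric divisor of $\R_{\geq 0}u_i$ to $\PP^1$. Evaluating it at $x_i$, for each $i$, gives $\nu\colon\cM\to(\PP^1)^r$.

Let $\cM^\trop_{\bA^0}(\Sigma)$ be the cone complex of tropical curves in $(M_\R,\Sigma)$ with these leg directions and with $i$-th leg in $(\gamma_i^\perp)_\R$. We call a face $\rho$ a \emph{wall face} if $\dim\rho=d-2$ and the outgoing legs of its curves sweep out a set of dimension $d-1$. The log maps of type $\rho$ then form an $r$-dimensional locus $\cM_\rho\subset\cM$. The invariant of \cite[\S2.4]{AB} is
\[
N^\toric_\rho(X_\Sigma)=\deg\big(\nu\colon\overline{\cM_\rho}\to(\PP^1)^r\big).
\]
A wall face also has a lattice index $k_\rho$, recalled in \S\ref{s:faces}.

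Let $C_r$ be the space of $r$ distinct ordered points of $\mathbb A^1$ modulo translation. Consider the map
\begin{equation}\label{e:P}
P\colon C_r\longrightarrow\Gm^r,\qquad P_i(x)=\prod_{j\ne i}(x_i-x_j)^{\omega(\gamma_j,\gamma_i)}.
\end{equation}
By skew-symmetry, $\prod_iP_i$ is a constant $\varepsilon=\pm1$. So $P$ maps to $Y=\{y\in\Gm^r:\prod_i y_i=\varepsilon\}$, and both $C_r$ and $Y$ have dimension $r-1$. Put
\[
D(\gamma_1,\dots,\gamma_r)=\deg(P\colon C_r\to Y),
\]
with value $0$ if $P$ is not dominant. For example, $D(\alpha,\beta)=|\omega(\alpha,\beta)|$. Our central result, Theorem~\ref{t:log}, says that $\frac{\prod_i|\gamma_i|}{|\gamma|}k_\rho N^\toric_\rho(X_\Sigma)$ is a product of such degrees, one for each branching vertex of the curves in $\rho$.

\subsection{Log-tropical correspondence}\label{s:A}
Let $\bA=(A_1,\dots,A_r)$ be a general tuple of translates of the hyperplanes $(\gamma_i^\perp)_\R$. Let $S_\rho$ be the set of families $\sigma$ of tropical curves matching $\bA$ whose limit as $\bA\to\bA^0$ contains $\rho$. Each $\sigma$ has a multiplicity $N^\trop_\sigma$. These notions are recalled in \S\ref{s:one}; they presuppose $r\ge2$, so that the curves have a vertex.

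\begin{mainthm}[Arg\"uz--Bousseau]\label{t:A}
For every $\boldsymbol\gamma$-fan $\Sigma$, every wall face $\rho$ of $\cM^\trop_{\bA^0}(\Sigma)$ and every general $\bA$,
\[
k_\rho N_\rho^\toric(X_\Sigma)=\sum_{\sigma\in S_\rho}k_\sigma N_\sigma^\trop .
\]
\end{mainthm}

\subsection{Quiver DT-log Gromov--Witten correspondence}\label{s:B}
Prolonging the root edge of an attractor flow tree $h$ to infinity gives a tropical curve. Let $\widetilde\rho_h$ be the smallest face of $\cM^\trop_{\bA^0}(\Sigma)$ containing this curve.

\begin{mainthm}[Arg\"uz--Bousseau]\label{t:B}
Let $\theta\in\gamma^\perp_\R$ be generic, and let $h$ be an attractor flow tree with root $\theta$ and leaves $\gamma_1,\dots,\gamma_r$. For every $\boldsymbol\gamma$-fan $\Sigma$, the face $\widetilde\rho_h$ is a wall face and
\[
F^\theta_{r,h}(\gamma_1,\dots,\gamma_r)=\frac{\prod_{i=1}^r|\gamma_i|}{|\gamma|}\,k_{\widetilde\rho_h}N^\toric_{\widetilde\rho_h}(X_\Sigma).
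\]
\end{mainthm}

Given Theorem~\ref{t:log}, what remains is to show that $D$ satisfies the rank two wall-crossing formula. In particular, our proof of Theorem~\ref{t:B} is independent of Theorem~\ref{t:A}, and does not use \S\ref{s:mult} or \S\ref{s:three}.

\subsection{Related works}\label{s:related}
The proof in \cite{AB}, which is the only one we know of, extends the method of Nishinou--Siebert \cite{NS}. It builds a toric degeneration and applies the decomposition formula \cite{ACGS1}. It then constructs and glues punctured log maps \cite{ACGS2,MGross}, changes the fan by birational invariance \cite{Joh}, and invokes the flow tree formula \cite{ABflow}. We use none of these results, and we take only definitions from \cite{AB}. Our inputs from log geometry are the three foundational facts listed in \S\ref{s:facts}, none of which is enumerative.

Several of our ideas come from earlier work. Correspondence theorems for rigid tropical curves were proved without degenerating the target by A.~Gross \cite{AGross}, Ranganathan \cite{Ran} and Tyomkin \cite{Tyo}. The closest in method is \cite{Tyo}, which also uses coordinates adapted to a rooted tree and lifts solutions from the residue field. There the reduced equations define a map of tori. Here they are triangular with the maps \eqref{e:P} on the diagonal, which lets us treat vertices of any valency. The relation $\prod_iP_i=\varepsilon$ is a form of Weil reciprocity, known for toric surfaces as the Menelaus condition; see \cite[\S2.2]{IS}.

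For $d=2$, the link between wall-crossing and rational curves is due to Gross--Pandharipande--Siebert \cite{GPS}. Theorem~\ref{t:vertex} is a version of their result, and we prove it by their method of perturbing lines with square-zero coefficients \cite[\S1.4]{GPS}. Lemma~\ref{l:mult} is the product formula of \cite[\S1.6]{AB}, with a shorter proof; see \cite{MR} for general formulas of this kind. The step we believe to be new is Theorem~\ref{t:log}, which computes the degree of $\nu$ on a boundary stratum directly.

\section{The tropical problem}\label{s:one}

We write $[r]=\{1,\dots,r\}$ and $\gamma_I=\sum_{i\in I}\gamma_i$ for $I\subset[r]$. The notations $u_I$, $a_I$, $b_I$ have the same meaning. We let $\Z^r_0\subset\Z^r$ and $\Q^r_0\subset\Q^r$ be the sets of vectors with sum zero.

\subsection{Trees and tropical curves}\label{s:trees}

\begin{definition}
A \emph{tree} on $[r]$ is a collection $T$ of subsets of $[r]$ of size at least $2$, containing $[r]$, in which any two members are nested or disjoint. For $r=1$ we take $T=\varnothing$. The \emph{children} of $I\in T$ are the maximal proper subsets of $I$ that are singletons or members of $T$. They form a partition $\ch(I)$ of $I$. The tree is \emph{binary} if every $I\in T$ has two children. A vector $\ell\in\R^T$ is \emph{admissible} if $\ell_I>0$ for all $I\ne[r]$.
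\end{definition}

A triple $(T,\theta,\ell)$, with $\theta\in M_\R$ and $\ell$ admissible, defines a tropical curve $h$ with vertices
\[
h(I)=\theta+\sum_{I'\in T,\ I'\supseteq I}\ell_{I'}u_{I'}\qquad(I\in T).
\]
The $i$-th leg leaves the parent of $\{i\}$ in direction $u_i$, and the outgoing leg leaves $h([r])$ in direction $-u$. For $r=1$ the curve is the line $\theta+\R u$. By balancing, every rational tropical curve with these legs arises in this way. The point $\theta$ is a base point on the line spanned by the outgoing leg. The triple is unique up to replacing $(\theta,\ell_{[r]})$ by $(\theta-cu,\ell_{[r]}+c)$.

A \emph{constraint} $\bA$ consists of hyperplanes $A_i=\{m\in M_\R:m(\gamma_i)=a_i\}$, and $\bA^0$ is the case $a=0$. The curve \emph{matches} $\bA$ if its $i$-th leg lies in $A_i$ for all $i$. This means $\ev_T(\theta,\ell)=a$, where
\[
\ev_T(\theta,\ell)_i=\theta(\gamma_i)+L_T(\ell)_i,\qquad L_T(\ell)_i=\sum_{I\ni i}\ell_I\,\omega(\gamma_I,\gamma_i).
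\]
Since $\omega(\gamma_I,\gamma_I)=0$, the coordinates of $L_T(\ell)$ sum to zero, and for $J\in\ch(I)$ we have
\begin{equation}\label{e:sum}
\sum_{i\in J}L_T(\ell)_i=\sum_{I'\supseteq I}\ell_{I'}\,\omega(\gamma_{I'},\gamma_J).
\end{equation}
In particular, a curve matching $\bA$ satisfies $\theta(\gamma)=a_{[r]}$ and
\begin{equation}\label{e:child}
h(I)(\gamma_J)=a_J\qquad\text{for all }J\in\ch(I).
\end{equation}

\begin{lemma}\label{l:tri}
Choose one child $J(I)$ of each $I\in T$.
\begin{enumerate}
\item[(i)] The indicator vectors of $[r]$ and of the children not chosen form a basis of $\Z^r$.
\item[(ii)] If $\omega(\gamma_I,\gamma_{J(I)})\ne0$ for all $I$, then $L_T$ is injective.
\item[(iii)] If $T$ is binary, then $L_T\colon\Z^T\to\Z_0^r$ has determinant $\pm\prod_I\omega(\gamma_I,\gamma_{J(I)})$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are $r$ vectors in (i). Descending from the root, we see that they generate the indicator vectors of all children, and so of all singletons. By \eqref{e:sum}, the map $\ell\mapsto(\sum_{i\in J(I)}L_T(\ell)_i)_{I\in T}$ is triangular with diagonal entries $\omega(\gamma_I,\gamma_{J(I)})$. This gives (ii). It also gives (iii), by (i) applied to the opposite choice of children.
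\end{proof}

We attach to a tree the number
\[
D_T=\prod_{I\in T}D\big((\gamma_J)_{J\in\ch(I)}\big).
\]
For binary $T$, Lemma~\ref{l:tri}(iii) says that $D_T=|\det L_T|$.

\subsection{Faces and tropical coefficients}\label{s:faces}
The curves matching $\bA$ form a polyhedral complex $\cM^\trop_\bA$, with one open face for each tree that occurs. As in \cite{AB}, we only include trees with all $u_I\ne0$. For $\bA=\bA^0$, we may subdivide each curve minimally so that every edge and leg lies in a cone of $\Sigma$, and record these cones. This gives the refinement $\cM^\trop_{\bA^0}(\Sigma)$.

Let $\rho$ be a face of either complex, with tree $T_\rho$. Its tangent lattice $\Lambda_\rho$ consists of the deformations that move all vertices by elements of $M$ and change all edge lengths by integers. Here divalent vertices are included, and lengths are measured in units of the vectors $u_I$. Let $\phi\colon\Lambda_\rho\to\gamma^\perp$ record the motion of the vertex $v_\out$ adjacent to the outgoing leg, and set
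\[
\psi_\rho\colon\Lambda_\rho\oplus\Z\longrightarrow\gamma^\perp,\qquad(v,c)\longmapsto\phi(v)-cu.
\]
Let $V_\rho\subset\ker(\ev_{T_\rho})_\R$ be the tangent space to the set of pairs $(\theta,\ell)$ representing curves in $\rho$. Then $V_\rho\cong(\Lambda_\rho\oplus\Z)_\R$, and $\psi_\rho$ is the projection $(\theta,\ell)\mapsto\theta$.

\begin{definition}
The face $\rho$ is a \emph{wall face} if the projection $V_\rho\to\gamma^\perp_\R$ is bijective. Its \emph{tropical coefficient} is then $k_\rho=|\coker\psi_\rho|$.
\end{definition}

This restates the two dimension conditions of \S\ref{s:gw}.

\subsection{Tropical multiplicities}\label{s:mult}
Let $\sigma$ be a wall face of $\cM^\trop_\bA$ with binary tree $T$. Its \emph{multiplicity} $N_\sigma^\trop$ is the order of the cokernel of the map
\begin{equation}\label{e:gl}
M^T\longrightarrow\prod_{I\in T,\ I\ne[r]}M/\Z u_I\times\prod_{i=1}^rM/\gamma_i^\perp .
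\end{equation}
The first component takes the difference of the two ends of each edge. The second takes the vertex adjacent to each of the first $r$ legs.

\begin{lemma}\label{l:mult}
We have $\frac{\prod_i|\gamma_i|}{|\gamma|}\,k_\sigma N_\sigma^\trop=D_T$.
\end{lemma}

\begin{proof}
The first component of \eqref{e:gl} is surjective because $T$ is a tree, and $(\theta,\ell)\mapsto(h(I))_I$ maps $M\oplus\Z^T$ onto its kernel. Also, $\gamma_i$ identifies $M/\gamma_i^\perp$ with $|\gamma_i|\Z$. Hence the cokernel of $\ev_T\colon M\oplus\Z^T\to\Z^r$ has order $N_\sigma^\trop\prod_i|\gamma_i|$. The kernel of $\ev_T$ is $\Lambda_\sigma\oplus\Z$.

The map $\ev_T$ restricts to $L_T\colon\Z^T\to\Z^r_0$ and induces $\gamma\colon M\to\Z$ on the quotients. The snake lemma gives an exact sequence
\[
0\to\coker\psi_\sigma\to\coker L_T\to\coker\ev_T\to\Z/|\gamma|\Z\to0 .
\]
The map $L_T$ is injective because $\psi_\sigma$ is, so $|\coker L_T|=|\det L_T|=D_T$. Comparing orders proves the lemma.
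\end{proof}

\section{Counts of configurations and of stable log maps}

Let $K=\bigcup_n\kk((s^{1/n}))$ be the field of Puiseux series and $R$ its valuation ring. The field $K$ is algebraically closed and $R$ is henselian.

\subsection{Configurations of points on a line}\label{s:conf}
In this subsection the $\gamma_i\in N$ are arbitrary. Let $x\in C_r(K)$, and group the points $x_i$ into discs. By the ultrametric inequality, there are a unique tree $T$ and a unique admissible $\ell\in\Q^T$ such that
\[
\val(x_i-x_j)=\sum_{I\ni i,j}\ell_I\qquad(i\neq j).
\]
We call $(T,\ell)$ the \emph{shape} of $x$. Substituting in \eqref{e:P} gives $\val P(x)=L_T(\ell)$.

\begin{theorem}\label{t:split}
For each tree $T$ there is a dense open set $Y_T\subset Y$ with the following property. For all $y\in Y_T(\kk)$ and all admissible $\ell\in\Q^T$, the equations
\[
P_i(x)=s^{L_T(\ell)_i}\,y_i\qquad(1\le i\le r)
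\]
have exactly $D_T$ solutions $x\in C_r(K)$ of shape $(T,\ell)$.
\end{theorem}

\begin{proof}
Put $\beta_I=\sum_{I'\supseteq I}\ell_{I'}$. For $i\in I$, let $I(i)$ be the child of $I$ containing $i$. Normalize $x_1=0$ and make the linear substitution
\[
x_i=\sum_{I\ni i}s^{\beta_I}\xi^I_{I(i)},\qquad\xi^I=(\xi^I_J)_{J\in\ch(I)},\qquad\xi^I_{I(\min I)}=0 .
\]
Its inverse is $\xi^I_J=s^{-\beta_I}(x_{\min J}-x_{\min I})$. If $I$ is the smallest member of $T$ containing $i$ and $j$, then
\[
s^{-\beta_I}(x_i-x_j)=\xi^I_{I(i)}-\xi^I_{I(j)}+(\text{terms with positive powers of }s).
\]
So $x$ has shape $(T,\ell)$ if and only if each $\xi^I$ has entries in $R$ with distinct residues. At such points the functions $s^{-L_T(\ell)_i}P_i$ are regular over $R$. They reduce to a map
\[
\overline P\colon\prod_{I\in T}C_{|\ch(I)|}\longrightarrow Y,
\]
obtained from $P$ by replacing $x_i-x_j$ with $\xi^I_{I(i)}-\xi^I_{I(j)}$. This map does not depend on $\ell$. Let $Y_T$ be a dense open set over which $\overline P$ is finite \'etale, possibly with empty fibres. By Hensel's lemma, the number of solutions is $\deg\overline P$.

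Let $P^I$ be the map \eqref{e:P} for the tuple $(\gamma_J)_{J\in\ch(I)}$. For $J\in\ch(I)$ we have
\begin{equation}\label{e:triangular}
\prod_{i\in J}\overline P_i=P^I_J(\xi^I)\cdot\big(\text{an invertible function of the }\xi^{I'}\text{ with }I'\supsetneq I\big).
\end{equation}
Indeed, the factors on the left are indexed by pairs $(i,j)$ with $i\in J$. Those with $j\in J$ cancel in pairs up to sign, those with $j\in I\setminus J$ multiply to $P^I_J(\xi^I)$, and those with $j\notin I$ involve only the $\xi^{I'}$ with $I'\supsetneq I$.

Omit one child of each $I$. By Lemma~\ref{l:tri}(i), the functions $\prod_{i\in J}y_i$ for the remaining children $J$ identify $Y$ with $\prod_I\Gm^{|\ch(I)|-1}$. By \eqref{e:triangular}, $\overline P$ is then a composition of maps that change one factor at a time, starting with the smallest sets $I$. The map for $I$ is $P^I$ followed by a translation depending on the other factors. Hence $\deg\overline P=\prod_I\deg P^I=D_T$.
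\end{proof}

\begin{corollary}\label{c:sum}
For every $b\in\Q^r_0$ we have $D(\gamma_1,\dots,\gamma_r)=\sum_{(T,\ell)}D_T$, where the sum is over trees $T$ and admissible $\ell\in\Q^T$ with $L_T(\ell)=b$.
\end{corollary}

\begin{proof}
The points $(s^{b_i}y_i)_i$ with $y\in\bigcap_TY_T(\kk)$ are Zariski dense in $Y_K$. So one of them has exactly $D(\gamma_1,\dots,\gamma_r)$ preimages under $P$. Sort these preimages by shape.
\end{proof}

\subsection{Stable log maps}\label{s:facts}
The \emph{interior} of $\cM$ is the open set where its log structure is trivial. It parametrizes maps from $\PP^1$ that send the complement of the marked points to the torus $\TT=M\otimes\Gm$. We use the following standard facts.

\begin{enumerate}
\item[(L1)] $\cM$ is a proper Deligne--Mumford stack \cite{AC,GS}. It is log smooth of dimension $d+r-2$, since the log tangent bundle of $X_\Sigma$ is trivial and the genus is $0$ \cite[Proposition~3.3.1]{Ran}.
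\item[(L2)] At a map of type $\rho$, the ghost monoid of $\cM$ is the basic monoid $Q_\rho$ of integral linear forms on $\Lambda_\rho$ that are nonnegative on $\rho$. Suppose that an $R$-point of $\cM$ has generic fibre $f$ in the interior. The \emph{tropicalization} of $f$ is the dual graph of the special fibre, with each vertex placed at the point of $M_\Q$ given by the valuations of the characters of $f$ along that component. Subdivided minimally along $\Sigma$, it has the type of the special fibre. If this type is $\rho$, the tropicalization is the point $\val\colon Q_\rho\to\Q_{\ge0}$ of the interior of $\rho$ \cite[\S1]{GS}, \cite[\S3]{Ran}.
\item[(L3)] The log strata of a log smooth variety are smooth, of codimension the rank of the ghost monoid. Let $p$ be a closed point with ghost monoid $Q$, and let $y_1,\dots,y_r$ be functions that restrict to local parameters at $p$ on its stratum. Then the completed local ring at $p$ is $\kk[[Q]][[y_1,\dots,y_r]]$. \'Etale locally at $p$, a function invertible on the interior is a unit times a monomial from $Q^{\mathrm{gp}}$ \cite[(3.2), (8.3), (11.6)]{Kato}.
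\end{enumerate}

A \emph{framing} of a map is a nonzero tangent vector at $x_\out$. For a map in the interior, it determines a coordinate $z$ on $\PP^1$ up to translation: we ask that $z(x_\out)=\infty$ and that $d(1/z)$ take the value $1$ on the framing. Framed maps in the interior therefore have no automorphisms, and they are exactly the maps
\[
f(z)=t\prod_{j=1}^r(z-x_j)^{u_j},\qquad(x,t)\in C_r\times\TT .
\]
Multiplying the framing by $\lambda$ replaces $(x,t)$ by $(\lambda x,\lambda^{-u}t)$. Define $\mu\colon\cM\to(\PP^1)^r$ by $\mu_i=\nu_i^{|\gamma_i|}$. On the interior,
\begin{equation}\label{e:mu}
\mu_i=t^{\gamma_i}P_i(x),\qquad\prod_i\mu_i=\varepsilon\,t^\gamma .
\end{equation}

\begin{lemma}\label{l:trop}
Let $(x,t)$ be a framed map over $K$, where $x$ has shape $(T,\ell)$. Its tropicalization is the curve $h=(T,\val t,\ell)$. If the framing extends to a framing over $R$, then $\val t=h(v_\out)$.
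\end{lemma}

\begin{proof}
Each component of the special fibre corresponds to a disc $\{\val(z-c)\ge\beta\}$. Along it, $f$ has valuation $\val t+\sum_j\min(\beta,\val(c-x_j))\,u_j$. For the smallest disc containing $\{x_i\}_{i\in I}$, with $I\in T$, this equals $\val t+\sum_{I'\supseteq I}\ell_{I'}u_{I'}$. This proves the first claim. The disc of $v_\out$ contains all the $x_j$, and it has $\beta=0$ if the framing extends. This proves the second.
\end{proof}

\subsection{Log Gromov--Witten invariants}

\begin{theorem}\label{t:log}
For every wall face $\rho$ of $\cM^\trop_{\bA^0}(\Sigma)$, with tree $T$,
\[
\frac{\prod_i|\gamma_i|}{|\gamma|}\,k_\rho N_\rho^\toric(X_\Sigma)=D_T .
\]
\end{theorem}

\begin{proof}
We count one set of framed maps in two ways. Fix a rational point $h$ in the interior of $\rho$, and write it as $(T,\theta,\ell)$ with $\theta=h(v_\out)$. The group $\{t\in\TT:t^\gamma=1\}$ has identity component $\TT_\gamma=\gamma^\perp\otimes\Gm$. Choose a point $\zeta_m$ in each of its $|\gamma|$ components. Choose a general $(y,t_0)\in(Y\times\TT)(\kk)$, and put
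\[
t_m=t_0\zeta_m\quad(1\le m\le|\gamma|),\qquad w_i=t_0^{\gamma_i}y_i\quad(1\le i\le r).
\]
Since $\gamma\ne0$, the point $w$ is general in $\Gm^r$. Let $\mathcal S$ be the set of framed maps $(x,t)$ over $K$ with tropicalization $h$, with $\mu=w$, and with $t=s^\theta t_m$ for some $1\le m\le|\gamma|$.

\smallskip
\emph{First count.} Fix $m$. By Lemma~\ref{l:trop} and \eqref{e:mu}, the conditions on $x$ are that it has shape $(T,\ell)$ and that
\[
P_i(x)=s^{-\theta(\gamma_i)}\,y_i\zeta_m^{-\gamma_i}\qquad(1\le i\le r).
\]
Here $-\theta(\gamma_i)=L_T(\ell)_i$ because $h$ matches $\bA^0$, and $(y_i\zeta_m^{-\gamma_i})_i$ is a general point of $Y$. Theorem~\ref{t:split} gives
\begin{equation}\label{e:first}
|\mathcal S|=|\gamma|\,D_T .
\end{equation}

\emph{Second count.} By (L1)--(L3), the locus $\cM_\rho$ is smooth of dimension $r$, or empty. Since $w$ is general, the fibre $Z$ of $\mu\colon\overline{\cM_\rho}\to(\PP^1)^r$ over $w$ is a finite subset of $\cM_\rho$, at which $\mu|_{\cM_\rho}$ is \'etale. Thus
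\begin{equation}\label{e:Z}
\sum_{p\in Z}\frac1{|\Aut p|}=N_\rho^\toric(X_\Sigma)\prod_i|\gamma_i| .
\end{equation}
By (L1) and (L2), each map in $\mathcal S$ extends uniquely over $R$, and its special fibre lies in $Z$. Fix $p\in Z$. We claim that there are exactly $k_\rho$ pairs consisting of an element of $\mathcal S$ and an isomorphism of its special fibre with $p$. Framed maps over $K$ have no automorphisms, so the claim gives $|\mathcal S|=\sum_{p\in Z}k_\rho/|\Aut p|$. Together with \eqref{e:first} and \eqref{e:Z}, this proves the theorem.

To prove the claim, choose a chart and a framing on an \'etale neighbourhood of $p$. Apply (L3) with the parameters $\mu_i-w_i$. It shows that the completed local ring of $\mu^{-1}(w)\subset\cM$ at $p$ is $\kk[[Q_\rho]]$. Hence the interior $K$-points of $\mu^{-1}(w)$ with special fibre identified with $p$ correspond to the elements
\[
q\in\Hom(Q_\rho^{\mathrm{gp}},K^\times)=\Lambda_\rho\otimes K^\times
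\]
such that $\val q$ lies in the interior of $\rho$. By (L2), the tropicalization of $q$ is $\val q$. For the chosen framing, (L3) gives
\[
t(q)=\phi'(q)\,g(q),\qquad\phi'\in\Hom(\Lambda_\rho,M),\quad g\in\TT(\kk[[Q_\rho]]).
\]
Taking valuations and using Lemma~\ref{l:trop}, we find $\phi'=\phi$. As $\phi$ has values in $\gamma^\perp$, \eqref{e:mu} shows that $g^\gamma$ is the constant $\varepsilon\prod_iw_i=t_0^\gamma$. The ring $\kk[[Q_\rho]]$ is local, so $g$ has values in $t_m\TT_\gamma$ for a single $m$.

Any other framing is $\lambda$ times the chosen one, and has $t=\lambda^{-u}t(q)=\psi_\rho(q,\lambda)g(q)$. Membership in $\mathcal S$ forces $\val q=h$, and then $\val\lambda=0$ because $\theta=\phi(h)$. Write $q=s^hq'$. The pairs to be counted are the solutions of
\[
\psi_\rho(q',\lambda)\cdot t_m^{-1}g(s^hq')=1\ \text{ in }\TT_\gamma,\qquad(q',\lambda)\in(\Lambda_\rho\oplus\Z)\otimes R^\times .
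\]
Since $h$ is interior to $\rho$, the expression $g(s^hq')$ is a power series in some $s^{1/n}$, with constant term $g(p)$ and with coefficients Laurent polynomials in $q'$. The equation therefore reduces to $\psi_\rho(\bar q',\bar\lambda)=t_m\,g(p)^{-1}$. The map $\psi_\rho$ is an \'etale isogeny onto $\TT_\gamma$ of degree $k_\rho$, so the reduced equation has $k_\rho$ solutions. By Hensel's lemma each lifts uniquely, which proves the claim.
\end{proof}

\section{The log-tropical correspondence}\label{s:three}

Let $r\ge2$. From the definition of a \emph{general} constraint $\bA$ in \cite[\S1.3]{AB} we need only one condition: every face of $\cM^\trop_\bA$ has dimension at most $d-2$, and the faces of dimension $d-2$ have binary trees. The limit of a face $\sigma$ as $\bA\to\bA^0$ consists, by definition, of the curves matching $\bA^0$ whose tree is a contraction of $T_\sigma$. Thus
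\[
S_\rho=\{\text{faces }\sigma\text{ of }\cM^\trop_\bA:\ T_\sigma\supset T_\rho\}.
\]

\begin{lemma}\label{l:refine}
For every tree $T$ and every $b\in\Q^r_0$ we have $D_T=\sum_{(T',\ell)}D_{T'}$. The sum is over trees $T'\supset T$ and vectors $\ell\in\Q^{T'}$ such that $L_{T'}(\ell)=b$ and $\ell_I>0$ for all $I\in T'\setminus T$.
\end{lemma}

\begin{proof}
Leaving aside the equation $L_{T'}(\ell)=b$, such a pair amounts to a tree $T_I$ on the set $\ch_T(I)$ and an admissible vector $\ell^I$, for each $I\in T$. Moreover $D_{T'}=\prod_ID_{T_I}$. By \eqref{e:sum}, the equation is equivalent to
\[
L_{T_I}(\ell^I)_J=b_J-\sum_{I'\in T',\ I'\supsetneq I}\ell_{I'}\,\omega(\gamma_{I'},\gamma_J)\qquad(I\in T,\ J\in\ch_T(I)).
\]
The right side depends only on the choices made at the members of $T$ strictly containing $I$. If the equations hold for those members, its sum over $J$ is zero. We can therefore sum over the $(T_I,\ell^I)$ one at a time by Corollary~\ref{c:sum}, starting with the smallest $I$. The result is $D_T$.
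\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:A}]
Whether a tree occurs in $\cM^\trop_\bA$ is decided by finitely many rational linear equalities and inequalities in $a$. The dimension of a face $\sigma$ and the numbers $k_\sigma$, $N_\sigma^\trop$ depend only on its tree. So we may assume $a\in\Q^r$. Fix $\theta\in M_\Q$ with $\theta(\gamma)=a_{[r]}$, and apply Lemma~\ref{l:refine} with $T=T_\rho$ and $b_i=a_i-\theta(\gamma_i)$. We match its terms with $S_\rho$.

Let $(T',\ell)$ be a term with $D_{T'}\ne0$. Then $u_I\ne0$ for all $I\in T'$. Otherwise the map $P^I$, whose $J$-th component is homogeneous of degree $\omega(\gamma_I,\gamma_J)$, would be invariant under scaling and would have degree $0$. Let $(\theta^0,\ell^0)$ represent an interior point of $\rho$, and extend $\ell^0$ by zero to $T'$. For $c\gg0$, the triple $(T',\theta+c\theta^0,\ell+c\ell^0)$ is a tropical curve matching $\bA$. Hence $T'=T_\sigma$ for some $\sigma\in S_\rho$.

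Conversely, let $\sigma\in S_\rho$. Extension by zero gives $V_\rho\subset V_\sigma=\ker(\ev_{T_\sigma})_\R$, so $\dim\sigma\ge d-2$. As $\bA$ is general, $T_\sigma$ is binary and $V_\sigma=V_\rho$. In particular $\sigma$ is a wall face, so there is exactly one $\ell$ with $\ev_{T_\sigma}(\theta,\ell)=a$, and it is rational. For $I\in T_\sigma\setminus T$, the coordinate $\ell_I$ vanishes on $V_\rho$. It is therefore constant on $\ev_{T_\sigma}^{-1}(a)$, and it is positive there because it is positive on the interior of $\sigma$. So $\sigma$ gives exactly one term.

We conclude that
\begin{equation}\label{e:Srho}
D_{T_\rho}=\sum_{\sigma\in S_\rho}D_{T_\sigma}.
\end{equation}
Now apply Theorem~\ref{t:log} on the left and Lemma~\ref{l:mult} on the right.
\end{proof}

\section{Quiver DT invariants and log curves}\label{s:four}

\subsection{Attractor flow trees}
In the notation of \S\ref{s:trees}, the definition of \cite[\S4.1]{AB} reads as follows.

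\begin{definition}
An \emph{attractor flow tree} with root $\theta$ is a triple $h=(T,\theta,\ell)$ matching $\bA^0$ such that, for every $I\in T$, we have $\ell_I>0$ and $u_I\ne0$, and $\omega$ is nonzero on the span $N_I\subset N_\Q$ of the classes $\gamma_J$, $J\in\ch(I)$.
\end{definition}

\begin{lemma}\label{l:flow}
If $\theta$ is generic, then $N_I=\ker h(I)$ and $\dim N_I=2$ for every $I\in T$. Moreover $\widetilde\rho_h$ is a wall face.
\end{lemma}

\begin{proof}
Kernels are taken in $N_\Q$. We prove the first statement by descending from the root, together with the equality
\[
\ker h(I)\cap\ker u_I=\Q\gamma_I .
\]
For $I=[r]$ this equality follows from the genericity of $\theta$. If it holds for $I$, then $\ker h(I)$ has dimension at most $2$. This kernel contains $N_I$ by \eqref{e:child}, and $\omega$ is nonzero on $N_I$. So $\ker h(I)=N_I$ is a plane on which $\omega$ is nondegenerate. For a child $J\in T$ of $I$ we have $h(J)\in h(I)+\R u_J$, and so $\ker h(J)\cap\ker u_J=N_I\cap\ker u_J=\Q\gamma_J$. This completes the induction.

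By nondegeneracy, each $I$ has a child $J$ with $\omega(\gamma_I,\gamma_J)\ne0$. Thus $L_T$ is injective by Lemma~\ref{l:tri}(ii), and hence so is the projection $V_{\widetilde\rho_h}\to\gamma^\perp_\R$. Its image is a rational subspace containing the generic point $\theta$, so it is also surjective.
\end{proof}

\subsection{The wall-crossing formula}
By Lemma~\ref{l:flow}, the wall-crossing at a vertex takes place in a rank two lattice $N'\subset N$ on which $\omega$ is nondegenerate. In the plane $\Hom(N',\R)$, the line $\alpha^\perp$ of a dimension vector $\alpha\in N'$ is the union of the \emph{incoming} ray $\R_{\ge0}\,\omega(\alpha,-)$ and the opposite \emph{outgoing} ray. The rational DT invariant of $\alpha$ takes values $\overline\Omega^{\mathrm{in}}_\alpha$ and $\overline\Omega^\out_\alpha$ on these rays.

Consider the Lie algebra with bracket $[e_\alpha,e_\beta]=\omega(\alpha,\beta)e_{\alpha+\beta}$; the normalization $\overline\Omega^+$ removes the usual sign twist. A path crossing a ray of class $\alpha$ and weight $c$ picks up the factor $\exp(\pm c\,e_\alpha)$, with sign $+$ when $\alpha$ increases along the path. Later factors are written on the left. The wall-crossing formula \cite{JS,KS1} states that the product along a loop around the origin is $1$. Solving for the outgoing values gives
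\[
\overline\Omega^\out_\alpha=\sum_{k\ge1}\frac1{k!}\sum_{\alpha_1+\dots+\alpha_k=\alpha}G(\alpha_1,\dots,\alpha_k)\prod_{i=1}^k\overline\Omega^{\mathrm{in}}_{\alpha_i},
\]
with universal symmetric coefficients $G$. The contribution of a flow tree is defined by applying this formula once at each vertex (\cite[\S3.2]{KS2}, \cite[\S0.1]{AB}). That is,
\begin{equation}\label{e:F}
F^\theta_{r,h}(\gamma_1,\dots,\gamma_r)=\prod_{I\in T}G\big((\gamma_J)_{J\in\ch(I)}\big).
\end{equation}

To isolate $G(\alpha_1,\dots,\alpha_k)$, give the incoming ray of $\alpha_i$ a formal weight $\delta_i$ with $\delta_i^2=0$. For nonempty $I\subset[k]$ put $\alpha_I=\sum_{i\in I}\alpha_i$ and $e_I=e_{\alpha_I}\prod_{i\in I}\delta_i$. Then $[e_I,e_J]=\omega(\alpha_I,\alpha_J)e_{I\cup J}$ if $I\cap J=\varnothing$, and $[e_I,e_J]=0$ otherwise. The numbers $G_I=G((\alpha_i)_{i\in I})$, for $\alpha_I\ne0$, satisfy the following condition.
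\begin{enumerate}
\item[(W)] Place $e_{\{i\}}$ on the incoming ray of each $\alpha_i$, and $G_Ie_I$ on the outgoing ray of each $\alpha_I\ne0$. Then the product around the origin is $1$.
\end{enumerate}
This condition determines the $G_I$ by induction on $|I|$, because $e_I$ is central modulo the $e_J$ with $|J|>|I|$. It makes sense for all nonzero $\alpha_i\in N'$, whether or not they are dimension vectors.

\begin{theorem}\label{t:vertex}
For nonzero $\alpha_1,\dots,\alpha_k\in N'$ with nonzero sum, $G(\alpha_1,\dots,\alpha_k)=D(\alpha_1,\dots,\alpha_k)$.
\end{theorem}

\begin{proof}
Replace $N$ by $N'$ and call the tuple $\gamma_1,\dots,\gamma_r$, so that $M_\R$ is a plane. We show that the numbers $D((\gamma_i)_{i\in I})$ satisfy (W).

\smallskip
\emph{A line arrangement.} For $a\in\Q^r$ and nonempty $I\subset[r]$, let $A_I=\{m\in M_\R:m(\gamma_I)=a_I\}$. Choose $a$ outside finitely many hyperplanes, so that the following holds: whenever some sets $A_I$ have a common point, every linear relation among their classes $\gamma_I$ also holds among the indicator vectors of the sets $I$. Then $A_I$ is empty if $\gamma_I=0$, and the other $A_I$ are distinct lines. The indicator vectors of the lines through a crossing point span a plane in $\R^r$. This plane projects isomorphically onto some pair of coordinates. So it contains at most three nonzero $0/1$ vectors, and if there are three then one is the sum of the other two. Finally, $A_J\cap A_{J'}\subset A_{J\cup J'}$ for disjoint $J,J'$. Hence there are two kinds of crossing points:
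\begin{itemize}
\item double points $A_J\cap A_{J'}$, with $J\cap J'\ne\varnothing$;
\item triple points $A_J\cap A_{J'}\cap A_I$, with $I=J\sqcup J'$.
\end{itemize}

\emph{Weights.} Let $\theta\in A_I$, and consider the curves $(T,\theta,\ell)$ with leaf set $I$ that match $(A_i)_{i\in I}$. By \eqref{e:child}, each vertex lies on the lines of all its children. So $T$ is binary, its vertices are triple points, and $\ell$ is determined by $T$ and $\theta$. Let $n_I(\theta)$ be the sum of $D_T$ over those curves with $\ell_I>0$, and put $n_{\{i\}}=1$. For $|I|\ge2$, removing the top vertex gives
\begin{equation}\label{e:rec}
n_I(\theta)=\sum_p|\omega(\gamma_J,\gamma_{J'})|\,n_J(p)\,n_{J'}(p),
\end{equation}
where $p$ runs over the triple points $A_J\cap A_{J'}$ with $J\sqcup J'=I$ on the ray $\theta+\R_{>0}u_I$. Thus $n_I$ jumps only at such triple points, and it vanishes far in the direction $u_I$. Far in the direction $-u_I$, the condition $\ell_I>0$ is automatic. Taking $\theta$ rational there and $b_i=a_i-\theta(\gamma_i)$, Corollary~\ref{c:sum} gives $n_I=D((\gamma_i)_{i\in I})$.

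\smallskip
\emph{Loops.} Place $n_Ie_I$ on each line $A_I$. At a double point the weights do not jump and the two elements commute, so the product around the point is $1$.

At a triple point with $I=J\sqcup J'$, order $J,J'$ so that $\omega(\gamma_J,\gamma_{J'})>0$. The elements $X=n_Je_J$ and $X'=n_{J'}e_{J'}$ do not jump, and they commute with $e_I$. Let $n^\pm$ be the value of $n_I$ on the side $\pm u_I$. The two paths from the sector $\{\gamma_J<a_J,\ \gamma_{J'}<a_{J'}\}$ to the opposite sector have products
\[
\exp(X)\exp(n^+e_I)\exp(X')\qquad\text{and}\qquad\exp(X')\exp(n^-e_I)\exp(X).
\]
These are equal, because $(n^--n^+)e_I=[X,X']$ by \eqref{e:rec}.

The product around a large circle is therefore $1$. This circle meets the ends of the lines in the cyclic order of their directions, and the elements on parallel lines commute. With the values of $n_I$ at the two ends found above, this identity is exactly (W) for the numbers $D((\gamma_i)_{i\in I})$.
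\end{proof}

\subsection{The quiver DT-log Gromov--Witten correspondence}

\begin{proof}[Proof of Theorem~\ref{t:B}]
Write $h=(T,\theta,\ell)$. By Lemma~\ref{l:flow}, $\widetilde\rho_h$ is a wall face and Theorem~\ref{t:vertex} applies at every vertex of $T$. Using \eqref{e:F} and then Theorem~\ref{t:log}, we obtain
\[
F^\theta_{r,h}(\gamma_1,\dots,\gamma_r)=D_T=\frac{\prod_i|\gamma_i|}{|\gamma|}\,k_{\widetilde\rho_h}N^\toric_{\widetilde\rho_h}(X_\Sigma).\qedhere
\]
\end{proof}

\begin{remark}
It is enough that $\theta$ avoid the finitely many proper subspaces of $\gamma^\perp_\R$ that are images of spaces $V_\rho$. In that case $h$ can be moved inside $\widetilde\rho_h$ until its root is generic, and this changes neither side.
\end{remark}

\begin{remark}
Combining $F^\theta_{r,h}=D_T$ with \eqref{e:Srho} gives
\[
F^\theta_{r,h}(\gamma_1,\dots,\gamma_r)=\sum_{\sigma\in S_{\widetilde\rho_h}}\ \prod_{\substack{I\in T_\sigma\\ \ch(I)=\{J,J'\}}}|\omega(\gamma_J,\gamma_{J'})| .
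\]
This is the numerical flow tree formula of \cite{AP,ABflow}, in the form that \cite[\S4.2]{AB} takes as an input.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AC} D.~Abramovich and Q.~Chen, \emph{Stable logarithmic maps to Deligne--Faltings pairs II}, Asian J. Math. 18 (2014), 465--488.

\bibitem{ACGS1} D.~Abramovich, Q.~Chen, M.~Gross and B.~Siebert, \emph{Decomposition of degenerate Gromov--Witten invariants}, Compos. Math. 156 (2020), 2020--2075.

\bibitem{ACGS2} D.~Abramovich, Q.~Chen, M.~Gross and B.~Siebert, \emph{Punctured logarithmic maps}, arXiv:2009.07720.

\bibitem{AP} S.~Alexandrov and B.~Pioline, \emph{Attractor flow trees, BPS indices and quivers}, Adv. Theor. Math. Phys. 23 (2019), 627--699.

\bibitem{ABflow} H.~Arg\"uz and P.~Bousseau, \emph{The flow tree formula for Donaldson--Thomas invariants of quivers with potentials}, Compos. Math. 158 (2022), 2206--2249.

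\bibitem{AB} H.~Arg\"uz and P.~Bousseau, \emph{Quivers, flow trees, and log curves}, arXiv:2302.02068.

\bibitem{AGross} A.~Gross, \emph{Correspondence theorems via tropicalizations of moduli spaces}, arXiv:1406.1999.

\bibitem{MGross} M.~Gross, \emph{Remarks on gluing punctured logarithmic maps}, arXiv:2306.02661.

\bibitem{GPS} M.~Gross, R.~Pandharipande and B.~Siebert, \emph{The tropical vertex}, Duke Math. J. 153 (2010), 297--362.

\bibitem{GS} M.~Gross and B.~Siebert, \emph{Logarithmic Gromov--Witten invariants}, J. Amer. Math. Soc. 26 (2013), 451--510.

\bibitem{IS} I.~Itenberg and E.~Shustin, \emph{Real enumerative invariants relative to the toric boundary and their refinement}, arXiv:2401.06718.

\bibitem{Joh} S.~Johnston, \emph{Birational invariance in punctured log Gromov--Witten theory}, arXiv:2210.06079.

\bibitem{JS} D.~Joyce and Y.~Song, \emph{A theory of generalized Donaldson--Thomas invariants}, Mem. Amer. Math. Soc. 217 (2012), no.~1020.

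\bibitem{Kato} K.~Kato, \emph{Toric singularities}, Amer. J. Math. 116 (1994), 1073--1099.

\bibitem{KS1} M.~Kontsevich and Y.~Soibelman, \emph{Stability structures, motivic Donaldson--Thomas invariants and cluster transformations}, arXiv:0811.2435.

\bibitem{KS2} M.~Kontsevich and Y.~Soibelman, \emph{Wall-crossing structures in Donaldson--Thomas invariants, integrable systems and mirror symmetry}, arXiv:1303.3253.

\bibitem{MR} T.~Mandel and H.~Ruddat, \emph{Tropical quantum field theory, mirror polyvector fields, and multiplicities of tropical curves}, arXiv:1902.07183.

\bibitem{NS} T.~Nishinou and B.~Siebert, \emph{Toric degenerations of toric varieties and tropical curves}, Duke Math. J. 135 (2006), 1--51.

\bibitem{Ran} D.~Ranganathan, \emph{Skeletons of stable maps I: rational curves in toric varieties}, J. Lond. Math. Soc. 95 (2017), 804--832.

\bibitem{Tyo} I.~Tyomkin, \emph{Enumeration of rational curves with cross-ratio constraints}, Adv. Math. 305 (2017), 1356--1383.

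\end{thebibliography}

\end{document}
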